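\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Planar Lennard-Jones clusters]{Finiteness of Stationary Configurations of Planar Lennard-Jones Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counts of the minima and saddles of a Lennard-Jones cluster presuppose that there are finitely many of them up to rigid motion. We prove this for planar clusters with any number of atoms and arbitrary diameters, when the well depths follow the Berthelot rule and lie outside an algebraic hypersurface. We also give an explicit dense set of admissible depths and an upper bound for the number of stationary configurations. The proof adapts a valuation argument of Liu and Liu for central configurations. It does not cover identical atoms or clusters in space.
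\end{abstract}

\maketitle

\section{Introduction}

A planar Lennard-Jones cluster \cite{jones} consists of $N \ge 3$ atoms at distinct positions $q_i \in \R^2$, with energy
\begin{equation} \label{LJ}
E = \sum_{i<j} 4 \sqrt{\epsilon_i \epsilon_j} \left[ \left( \frac{\sigma_{i,j}}{r_{i,j}} \right)^{12} - \left( \frac{\sigma_{i,j}}{r_{i,j}} \right)^{6} \right].
\end{equation}
Here $r_{i,j} = |q_i - q_j|$, the $\sigma_{i,j} > 0$ are the collision diameters, and $\epsilon_i > 0$ is the well depth of atom $i$. Taking the geometric mean of the depths is known as the Berthelot rule.

The exponents $12$ and $6$ play no special role in the proof, so we work with
\begin{equation} \label{general}
E = \sum_{i<j} e_i e_j f_{i,j}(r_{i,j}), \qquad f_{i,j}(r) = c_{i,j} r^{-A} + (\text{lower powers of } r^{-1}),
\end{equation}
where the $f_{i,j}$ are polynomials in $1/r$ of a common degree $A \ge 1$. We call the nonzero numbers $e_i$ the \emph{weights}; in (\ref{LJ}) they are $\sqrt{\epsilon_i}$. A configuration is \emph{stationary} if it is a critical point of $E$. Configurations are counted up to translation and rotation.

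Stationary configurations are the basic objects in the theory of energy landscapes \cite{stillinger, wales}, and much numerical work has gone into listing them. The two- and three-body problems were analyzed rigorously by Corbera, Llibre and P\'erez-Chavela \cite{corbera}. For general $N$ it is unknown whether a list can always be completed, since there might be a curve of stationary configurations. Sard's theorem excludes such curves generically if all $\binom{N}{2}$ pair strengths are varied independently. It does not apply directly to the Berthelot rule, which has $N$ parameters against $2N-3$ equations.

The corresponding question for relative equilibria of gravitating bodies is Smale's sixth problem \cite{smale}. Hampton and Moeckel \cite{HM} solved it for four bodies by excluding the possible ends of a curve of complex solutions. Albouy and Kaloshin \cite{AK} treated five bodies outside a set of masses of codimension two, and recent preprints cover all positive masses for five and six bodies \cite{CT, LL5, T5, T6}. Jensen and Leykin \cite{JL} gave the masses nontrivial valuations in order to study the generic case. With such valuations Liu and Liu \cite{LL} proved generic finiteness in the plane for every $N$.

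We prove generic finiteness for (\ref{general}) for every $N$. We know of no earlier result of this kind for (\ref{LJ}). The graph of depths and the triangle comparison in Section 3 are ideas from \cite{LL}. We apply them to inhomogeneous potentials that may differ from pair to pair, and we replace the lexicographic valuation used there by explicit integer gaps. This allows us to name individual clusters for which finiteness holds. The result falls short of the full question: it says nothing about identical atoms, or about three dimensions.

\section{Equations for Stationary Configurations}

For $q_i = (x_i,y_i)$ put $z_i = x_i + \sqrt{-1}\, y_i$ and $w_i = x_i - \sqrt{-1}\, y_i$. Write $z_{i,j} = z_i - z_j$ and $w_{i,j} = w_i - w_j$, so that
\begin{equation} \label{dist}
r_{i,j}^2 = z_{i,j} w_{i,j}, \qquad r_{i,j} = r_{j,i} \neq 0 .
\end{equation}
Introduce the symmetric quantities
$$u_{i,j} = e_i e_j \, r_{i,j} f_{i,j}'(r_{i,j}).$$
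Since $\partial r_{i,j} / \partial z_i = r_{i,j}/(2 z_{i,j})$, and similarly for $w_i$, a configuration is stationary exactly when
\begin{equation} \label{force}
\sum_{j \neq i} \frac{u_{i,j}}{z_{i,j}} = 0, \qquad \sum_{j \neq i} \frac{u_{i,j}}{w_{i,j}} = 0, \qquad i = 1, \ldots, N.
\end{equation}
Each class of configurations has exactly one representative with
\begin{equation} \label{norm}
z_1 = w_1 = 0, \qquad z_2 = w_2 = r_{1,2}.
\end{equation}

We now treat the $z_i$, $w_i$ and $r_{i,j}$ as independent unknowns. Let $K$ be a field of characteristic zero containing the weights and the coefficients of the $f_{i,j}$. Let $V$ be the set of solutions of (\ref{dist})--(\ref{norm}) over its algebraic closure $\overline{K}$. When $K \subset \R$, finiteness of $V$ implies finiteness of the set of complex solutions, and hence of the set of stationary configurations.

The distances determine a point of $V$ up to finitely many choices. Indeed, for $j \ge 3$ we have
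\begin{equation} \label{recover}
z_j w_j = r_{1,j}^2, \qquad r_{1,2} (z_j + w_j) = r_{1,2}^2 + r_{1,j}^2 - r_{2,j}^2 ,
\end{equation}
which leaves at most two possibilities for $(z_j,w_j)$.

\section{Finiteness results}

Our valuations are additive, with $v(0) = +\infty$. Throughout this section $\nu : K^* \to \Z$ is a valuation such that $\nu(c_{i,j}) = 0$ for all pairs, and we set
$$d_i = \nu(e_i).$$
No condition is imposed on the other coefficients or on the residue characteristic. We extend $\nu$ to $\overline{K}$, with values in $\Q$ \cite[Chapter 3]{EP}. Let $\Gamma = \Q \times \Q$ with the lexicographic order, and identify each $d \in \Q$ with $(0,d) \in \Gamma$.

Suppose that $V$ is infinite. Then it contains an irreducible curve. Let $X$ be the smooth projective model of this curve and $F$ its function field. The coordinates are elements of $F$ satisfying (\ref{dist}) and (\ref{force}). By (\ref{recover}) some distance is nonconstant, so it has a zero at some point $P \in X$.

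Fix a local parameter $t$ at $P$. Each $g \in F^*$ has a Laurent expansion $g = g_0 t^n + \cdots$ with $g_0 \in \overline{K}^*$, and
$$v(g) = (n, \nu(g_0)) \in \Gamma$$
defines a valuation on $F$. We define the two \emph{depths} of a pair by
$$a_{i,j} = \frac{A}{2}\, v(z_{i,j}), \qquad b_{i,j} = \frac{A}{2}\, v(w_{i,j}).$$
They satisfy $a_{i,j} + b_{i,j} = A\, v(r_{i,j})$. For distinct $j,k,l$ they also satisfy
\begin{equation} \label{ultra}
a_{k,l} \ge \min(a_{j,k}, a_{j,l}), \qquad b_{k,l} \ge \min(b_{j,k}, b_{j,l}).
\end{equation}
Let $\mu$ be the minimum of the $v(u_{i,j})$, and call a pair \emph{dominant} if it attains this minimum.

\begin{lemma} \label{size}
There is a $\gamma \in \Gamma$ such that every pair satisfies
\begin{equation} \label{ineq}
a_{i,j} + b_{i,j} \le \gamma + d_i + d_j ,
\end{equation}
with equality exactly for the dominant pairs.
\end{lemma}

\begin{proof}
The function $u_{i,j}$ is a polynomial in $1/r_{i,j}$ with leading term $-A e_i e_j c_{i,j} r_{i,j}^{-A}$. If $\ord_P r_{i,j} > 0$, this term has a pole of higher order than all the others, so
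$$v(u_{i,j}) = \nu(A) + d_i + d_j - (a_{i,j} + b_{i,j}).$$
At least one pair is of this kind, so the first coordinate of $\mu$ is negative. Put $\gamma = \nu(A) - \mu$. Its first coordinate is positive, and the lemma holds for these pairs.

If $\ord_P r_{i,j} \le 0$, then $u_{i,j}$ has no pole at $P$ and the pair is not dominant. The first coordinate of $a_{i,j} + b_{i,j}$ is at most zero, so (\ref{ineq}) is strict.
\end{proof}

The next lemma is a weak form of the balance in \cite[Lemma 2]{LL}.

\begin{lemma} \label{partner}
For each dominant pair there is another dominant pair with the same depth $a$, and there is another dominant pair with the same depth $b$.
\end{lemma}

\begin{proof}
Let $\{i,j\}$ be dominant and put
$$B = \{ k : v(z_k - z_i) > v(z_{i,j}) \}.$$
Then $i \in B$ and $j \notin B$. Add the first equations in (\ref{force}) over the atoms of $B$. The terms for pairs inside $B$ cancel, leaving
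$$\sum_{k \in B,\ l \notin B} \frac{u_{k,l}}{z_{k,l}} = 0 .$$
For $k \in B$ and $l \notin B$ we have $v(z_{k,l}) = v(z_{i,l}) \le v(z_{i,j})$. Every term therefore has valuation at least $\mu - v(z_{i,j})$. Equality holds exactly when $\{k,l\}$ is dominant and $a_{k,l} = a_{i,j}$, and in particular it holds for $\{i,j\}$. In a vanishing sum the least valuation occurs at least twice, which gives the required second pair. The proof for $b$ uses the second equations in (\ref{force}).
\end{proof}

These two lemmas are incompatible when the $d_i$ increase quickly enough.

\begin{theorem} \label{criterion}
Suppose that $K$ has a valuation $\nu : K^* \to \Z$ with $\nu(c_{i,j}) = 0$ for all pairs, such that the numbers $d_i = \nu(e_i)$ satisfy
\begin{equation} \label{gaps}
d_1 = d_2 = 0, \qquad d_3 > 0, \qquad d_j \ge N^2 d_{j-1} \quad (4 \le j \le N).
\end{equation}
Then $V$ is finite.
\end{theorem}

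\begin{proof}
Suppose that $V$ is infinite, and keep the notation above. Form a bipartite multigraph as follows. Its left vertices are the depths $a$ of dominant pairs and its right vertices are their depths $b$. Each dominant pair $\{k,l\}$ gives one edge, joining $a_{k,l}$ to $b_{k,l}$.

By Lemma \ref{partner} every vertex has degree at least two. The graph therefore has a cycle, possibly consisting of two parallel edges. Its length $L$ satisfies $2 \le L \le \binom{N}{2}$.

Let $j$ be the largest label of an atom occurring in an edge of the cycle. Two distinct pairs occur, so $j \ge 3$. Put $D = d_{j-1}$. Every other atom $k$ in the cycle has $0 \le d_k \le D$. Since $2L < N^2$ and $d_j > 0$, condition (\ref{gaps}) gives
\begin{equation} \label{big}
d_j > 2LD .
\end{equation}

Give a left vertex $a$ the height $a$, and a right vertex $b$ the height $\gamma - b$. By Lemma \ref{size}, the left end of the edge $\{k,l\}$ is higher than its right end by exactly $d_k + d_l$. Call an edge of the cycle \emph{long} if its pair contains $j$, and \emph{short} otherwise. Crossing a long edge changes the height by at least $d_j$, and crossing a short edge changes it by at most $2D$.

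Travel once around the cycle. The total change of height is zero, and by (\ref{big}) the short edges together cannot compensate for even one long edge. So there are both descending and ascending long steps. In the cyclic order we can then find a descending long step $\{j,k\}$ for which the next long step $\{j,l\}$ is ascending. These are different edges, so $k \neq l$.

The first of these steps ends at the right vertex $b_{j,k}$, and the second starts at the right vertex $b_{j,l}$. At most $L-2$ edges lie between them, all of them short. Hence
$$|b_{j,k} - b_{j,l}| \le 2(L-2)D .$$
This estimate is symmetric in $k$ and $l$, so we may assume that $a_{j,k} \le a_{j,l}$. From (\ref{ultra}) we obtain
$$a_{k,l} + b_{k,l} \ \ge\ a_{j,k} + b_{j,k} - 2(L-2)D \ =\ \gamma + d_j + d_k - 2(L-2)D .$$
On the other hand, (\ref{ineq}) applies to $\{k,l\}$ whether or not it is dominant, and bounds the left side by $\gamma + d_k + d_l$. It follows that
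$$d_j \le d_l + 2(L-2)D \le (2L-3)D ,$$
contradicting (\ref{big}).
\end{proof}

\section{The rational case}

Taking $\nu$ to be a $p$-adic valuation gives finiteness for explicit clusters.

\begin{theorem} \label{rational}
Suppose that the $f_{i,j}$ have rational coefficients, and let $p$ be a prime dividing no numerator or denominator of any $c_{i,j}$. Let $\rho_1, \ldots, \rho_N$ be nonzero rational numbers whose numerators and denominators are prime to $p$. For the weights
$$e_1 = \rho_1, \qquad e_2 = \rho_2, \qquad e_j = p^{\,N^{2(j-3)}} \rho_j \quad (3 \le j \le N),$$
the energy (\ref{general}) has finitely many planar stationary configurations. These weight vectors are dense in $\R^N$.
\end{theorem}

\begin{proof}
The $p$-adic valuation on $K = \Q$ satisfies the hypotheses of Theorem \ref{criterion}. The rational numbers with numerator and denominator prime to $p$ are dense in $\R$, which gives the last statement.
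\end{proof}

For example, if all the diameters in (\ref{LJ}) equal $1$, we may use any odd prime. The theorem then provides explicit clusters whose well depths are as close to equal as we wish.

\section{General planar clusters}

\begin{theorem} \label{generic}
Fix $N \ge 3$, real pair potentials $f_{i,j}$ as in (\ref{general}), and nonzero real weights $e_1$ and $e_2$. There is a nonzero polynomial $R$ in $N-2$ variables such that (\ref{general}) has finitely many planar stationary configurations whenever $R(e_3, \ldots, e_N) \neq 0$.

In particular, fix any diameters and any $\epsilon_1, \epsilon_2 > 0$. For $(\epsilon_3, \ldots, \epsilon_N)$ outside an algebraic hypersurface, the Lennard-Jones energy (\ref{LJ}) has at most
$$3^{N(N-1)/2}\, 8^{2N-2}$$
planar stationary configurations.
\end{theorem}

\begin{proof}
Regard $e_3, \ldots, e_N$ as indeterminates and let $K = \C(e_3, \ldots, e_N)$. Give $e_j$ the degree $N^{2(j-3)}$. For a nonzero polynomial, let $\nu$ be the least weighted degree of its monomials. This extends to a valuation on $K$ which vanishes on $\C^*$ and satisfies (\ref{gaps}). By Theorem \ref{criterion}, $V$ is finite.

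Now $V$ is the geometric generic fiber of the family (\ref{dist})--(\ref{norm}) over the space of weights $(e_3, \ldots, e_N)$. For a morphism of finite type to an irreducible variety, the fibers over some nonempty Zariski open set have the same dimension as the generic fiber. We take for $R$ a nonzero polynomial vanishing on the complement of this open set.

For (\ref{LJ}), the product of the polynomials $R(\pm e_3, \ldots, \pm e_N)$ over all choices of signs is a nonzero polynomial in the depths $\epsilon_j = e_j^2$. It defines the required hypersurface.

To obtain the bound, put $s_{i,j} = r_{i,j}^{-2}$ and impose $z_1 = w_1 = 0$ and $z_2 = w_2$. Equations (\ref{dist}) become the $\binom{N}{2}$ cubics $s_{i,j} z_{i,j} w_{i,j} = 1$. Equations (\ref{force}) become
$$\sum_{j \neq i} e_i e_j \left( 2 \sigma_{i,j}^{12} s_{i,j}^7 - \sigma_{i,j}^6 s_{i,j}^4 \right) w_{i,j} = 0$$
and the same equations with $z$ in place of $w$. These have degree $8$, and the two with $i = 1$ follow from the other $2N-2$. Each complex solution lifts to a solution of (\ref{dist})--(\ref{norm}) by choosing square roots with $r_{1,2} = z_2$. The solution set is therefore finite, and B\'ezout's inequality \cite{heintz} bounds its size by the product of the degrees.
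\end{proof}

The same proof applies with $e_1$ and $e_2$ as further indeterminates of degree zero. So for fixed diameters, a single hypersurface in the space of all $N$ depths contains every exception.

For real weights of both signs, exceptions do occur. The following example is modeled on Roberts' continuum of central configurations \cite{roberts}. Let $f(r) = r^{-12} - r^{-6}$. Place four atoms of weight $1$ at $(\pm x, 0)$ and $(0, \pm y)$, interacting through $f(r)$. Place a fifth atom of weight $-1/2$ at the origin, interacting with the others through $f(2r)$. The force along each diagonal of the rhombus is cancelled by the force from the central atom, and the total force on that atom is zero by symmetry. Every such rhombus with side $2^{1/6}$ is therefore stationary.

We know of no such example with positive well depths. Theorem \ref{criterion} cannot exclude one in general, because identical atoms have weights of equal valuation. The proof also relies on the factorization $r^2 = zw$, which is not available in space.

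\begin{conj}
For all positive well depths and diameters, the energy (\ref{LJ}) has finitely many stationary configurations in the plane and in space.
\end{conj}

\end{document}
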